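\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[A short proof of the LDP for two scaled diffusions]
{A short proof of the large deviation principle for two scaled diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liptser's large deviation principle
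for a diffusion with small, possibly degenerate, noise, taken jointly with the
occupation measure of the fast diffusion that modulates it. One exponential
inequality yields both the upper bound and the law of large numbers needed for
the lower bound. The rate function is approximated by a single explicit
formula, and degenerate noise needs no separate argument.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\eps\le1$, consider the system
\begin{equation}\label{sde}
\begin{aligned}
dX^\eps_t&=A(X^\eps_t,\xi^\eps_t)\,dt+\sqrt\eps\,B(X^\eps_t,\xi^\eps_t)\,dW_t,
& X^\eps_0&=x_0,\\
d\xi^\eps_t&=\frac1\eps\,b(\xi^\eps_t)\,dt+\frac1{\sqrt\eps}\,\sigma(\xi^\eps_t)\,dV_t,
& \xi^\eps_0&=z_0,
\end{aligned}
\end{equation}
driven by independent Wiener processes $W$ and $V$ on a filtered probability
space. The fast component is observed through its occupation measure
\[
\nu^\eps(dt,dz)=dt\,\delta_{\xi^\eps_t}(dz).
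\]
If $\xi^\eps$ is ergodic with invariant density $p$, then $\nu^\eps$ tends to
$p(z)\,dz\,dt$ as $\eps\to0$, and $X^\eps$ follows the equation with the
$p$-averaged drift. Our subject is the probability of any other behaviour of
the pair $(X^\eps,\nu^\eps)$.

Let $\C$ be the space of continuous real functions on $\R_+$. Let $\M$ be the
space of Borel measures on $\R_+\times\R$ of the form
$\nu(dt,dz)=dt\,\nu_t(dz)$, where $\nu_t$ is a probability kernel. Write $r_T$
for the uniform distance on $[0,T]$, and $\rho_T$ for the L\'evy--Prohorov
distance between restrictions to the strip $[0,T]\times\R$. The metrics
\[
r=\sum_{k\ge1}r_k\wedge2^{-k},\qquad \rho=\sum_{k\ge1}\rho_k\wedge2^{-k}
\]
describe locally uniform convergence in $\C$ and weak convergence on each strip
in $\M$. The large deviation principle (LDP) with rate function
$L:\C\times\M\to[0,\infty]$ consists of three assertions:
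\begin{itemize}
\item[\bf(0)] the sets $\{L\le c\}$, $c<\infty$, are compact;
\item[\bf(1)] $\varliminf_{\eps\to0}\eps\log\PP((X^\eps,\nu^\eps)\in G)\ge-\inf_GL$
for open $G$;
\item[\bf(2)] $\varlimsup_{\eps\to0}\eps\log\PP((X^\eps,\nu^\eps)\in H)\le-\inf_HL$
for closed $H$.
\end{itemize}

Each component alone has a classical theory. By Donsker and Varadhan \cite{DV}
and G\"artner \cite{G}, the cost for $\xi^\eps$ to have occupation density $m$
during a unit of time is
\[
\frac18\int_\R\sigma^2\Big(\frac{m'}m-\frac{p'}p\Big)^2m\,dz .
\]
If $A$ and $B$ do not depend on $z$, the cost for $X^\eps$ to follow a path $X$
is the action of Freidlin and Wentzell \cite{FW},
\[
\frac12\int\frac{(\dot X_t-A(X_t))^2}{B^2(X_t)}\,dt .
\]
Liptser \cite{L} showed that the pair obeys an LDP whose rate function is the
sum of these two costs, with $A$ and $B^2$ averaged against $\nu_t$. His scheme
was adapted to fast finite Markov chains by Huang, Mandjes and Spreij
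\cite{HMS}. Puhalskii \cite{P} obtained the joint LDP for fully coupled
multidimensional diffusions whose slow noise is either nondegenerate or absent.
For large deviations of the slow component alone see \cite{FK,V} and, by the
weak convergence method, \cite{BDG,DS}.

The proof in \cite{L} passes through large deviation relative compactness, a
local LDP on finite intervals, and a projective limit. We work directly with
open and closed sets on the whole time axis. The main savings, however, are in
the lower bound.
\begin{itemize}
\item In \cite{L} an ergodic theorem for the tilted system is proved by solving
a Poisson equation. Here it follows from the same inequality and the same
covering lemma as the upper bound (Lemma~\ref{lln}).
\item In \cite{L} a measure of finite cost is approximated in five successive
stages. Here the approximation is the single formula \eqref{formula}.
\item In \cite{L} a degenerate $B$ is regularized by an additional Wiener
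process. Here the slow component is steered by a control chosen in $L^2(\nu)$,
and one application of Gronwall's inequality covers every $B$.
\end{itemize}
No large deviation theorem is quoted in the proof of the main result.

Several ingredients are borrowed. The exponential martingales and the Lyapunov
function argument are those of \cite{L}. The covering lemma is standard, and
deducing the concentration of a tilted law from an upper bound is the device of
the G\"artner--Ellis theorem; see \cite{G} and \cite[\S\S2.3, 4.5]{DZ}. The
Riesz theorem is used to identify the rate function as in Dawson and G\"artner
\cite{DG}. Viewing the cost as a Dirichlet form of the square root of the
density goes back to \cite{DV}; see also \cite{P}. Describing degenerate noise
by a controlled equation is due to Azencott \cite{Az}, and controls that depend
on the fast variable appear in \cite{BDG,DS}.

Section 2 states the theorem and Section 3 prepares the tools. Sections 4, 5
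and 6 contain exponential tightness, the upper bound and the lower bound, which
are combined in Section 7. The deterministic lemmas on the rate function are
proved in the Appendix.

\section{Assumptions. Main result}

\noindent{\bf 1.} Put $a=\sigma^2$. The hypotheses are those of \cite{L}.
\begin{itemize}
\item[\bf(A.1)] $A$ and $B$ are continuous, $\sup_z(|A(0,z)|+|B(0,z)|)<\infty$,
and both are Lipschitz in $x$ with a constant $\ell$ independent of $z$.
\item[\bf(A.2)] $0<\inf a\le\sup a<\infty$, and $a$ has a bounded Lipschitz
derivative.
\item[\bf(A.3)] $b$ is Lipschitz, and $b(z)\operatorname{sign}z\to-\infty$ as
$|z|\to\infty$.
\end{itemize}

\medskip\noindent{\bf 2.} The invariant probability density is
$p(z)=\mathrm{const}\cdot a(z)^{-1}\exp\big(2\int_0^zb(y)/a(y)\,dy\big)$. It is
positive and continuously differentiable, and
\begin{equation}\label{inv}
(ap)'=2bp .
\end{equation}
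For $\nu\in\M$ write $\nu(f)=\int f\,d\nu$ and
\[
A_\nu(t,x)=\int_\R A(x,z)\,\nu_t(dz),\qquad
B^2_\nu(t,x)=\int_\R B^2(x,z)\,\nu_t(dz).
\]
With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, define
\begin{align*}
S(X,\nu)&=\int_0^\infty\frac{(\dot X_t-A_\nu(t,X_t))^2}{B_\nu^2(t,X_t)}\,dt,\\
F(\nu)&=\int_0^\infty\!\!\int_\R a(z)
\Big(\frac{n_z(t,z)}{n(t,z)}-\frac{p'(z)}{p(z)}\Big)^2n(t,z)\,dz\,dt .
\end{align*}
The first formula applies if $X$ is locally absolutely continuous and
$X_0=x_0$. The second applies if $\nu=n(t,z)\,dt\,dz$ with $n(t,\cdot)$ locally
absolutely continuous for a.e.\ $t$. In all other cases the corresponding
quantity is $\infty$.

\medskip\noindent{\bf 3.} We prove Theorem 2.1 of \cite{L} in its original
generality.

\begin{theorem}\label{main}
Assume {\rm(A.1)--(A.3)}. Then $(X^\eps,\nu^\eps)$ satisfies the LDP in
$(\C\times\M,r\times\rho)$ with rate function
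\[
L(X,\nu)=\tfrac12S(X,\nu)+\tfrac18F(\nu).
\]
\end{theorem}

\begin{corollary}\label{cor}
The families $\nu^\eps$ and $X^\eps$ satisfy the LDP with rate functions
$\frac18F(\nu)$ and $\inf_\nu L(X,\nu)$ respectively.
\end{corollary}

From now on we write $I=\frac18F$.

\section{Preliminaries}

\noindent{\bf 1.} A family of probability measures $P^\eps$ on a metric space
is \emph{exponentially tight} if for every $c$ there is a compact $K$ with
$\varlimsup_{\eps\to0}\eps\log P^\eps(K^c)<-c$.

\begin{lemma}\label{cover}
Let $P^\eps$ be exponentially tight, and let $\{\Phi_\theta\}$ be a family of
continuous real functions with
$\sup_\eps\int e^{\Phi_\theta/\eps}\,dP^\eps<\infty$ for each $\theta$. If $H$
is closed and $\sup_\theta\Phi_\theta>c$ at each point of $H$, then
$\varlimsup_{\eps\to0}\eps\log P^\eps(H)<-c$.
\end{lemma}

\begin{proof}
Take $K$ as in the definition. The compact set $H\cap K$ is covered by finitely
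many open sets of the form $\{\Phi_\theta>c'\}$ with $c'>c$. By Chebyshev's
inequality, each of them has probability at most
$\mathrm{const}\cdot e^{-c'/\eps}$.
\end{proof}

All continuity statements below come from the next observation.

\begin{lemma}\label{cont}
Let $f(t,x,z)$ be continuous. Suppose that for $(t,x)$ in any bounded set it is
bounded and Lipschitz in $x$, uniformly in $t$ and $z$. Then
\[
(X,\nu)\mapsto\Big(\int_0^t\!\!\int_\R f(s,X_s,z)\,\nu(ds,dz)\Big)_{t\ge0}
\]
is a continuous map from $\C\times\M$ to $\C$.
\end{lemma}

\begin{proof}
Let $(X^j,\nu^j)\to(X,\nu)$ and $t\le T$. Replacing $X^j$ by $X$ changes the
integral by $O(r_T(X^j,X))$. The function $f(s,X_s,z)\mathbf 1_{s\le t}$ is
bounded, and continuous off a $\nu$-null line, so the integrals converge for
each $t$. They are uniformly Lipschitz in $t\le T$, so the convergence is
uniform.
\end{proof}

\noindent{\bf 2.} If $M$ is a continuous local martingale with $M_0=0$, then
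$\mathcal E(M)=\exp(M-\frac12\langle M\rangle)$ is a supermartingale, and for
$y>0$
\begin{equation}\label{max}
\begin{aligned}
\PP\big(\sup_t\mathcal E(M)_t\ge y\big)&\le 1/y,\\
\PP\big(\sup_t|M_t|\ge y\big)&\le2e^{-y^2/2v}
\quad\text{if }\langle M\rangle_\infty\le v;
\end{aligned}
\end{equation}
see \cite[Chapters II, IV]{RY}. Let $\TT=C_c^\infty((0,\infty)\times\R)$. For
$w\in\TT$, and for a predictable process $\eta$ that has bounded paths and
vanishes after a fixed time, put
\[
Y^\eta=\mathcal E\Big(\frac1{\sqrt\eps}\int\eta_t\,dW_t\Big)_\infty,\qquad
Z^w=\mathcal E\Big(\frac1{\sqrt\eps}\int\sigma(\xi^\eps_t)w(t,\xi^\eps_t)\,dV_t\Big)_\infty .
\]
Since $\langle W,V\rangle=0$, the product $Y^\eta Z^w$ is again the terminal
value of a stochastic exponential. Hence $\EE Y^\eta Z^w\le1$.

Up to a bounded factor, $Z^w$ is determined by $\nu^\eps$. To see this, set
\begin{equation}\label{psi}
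u(t,z)=\int_{-\infty}^zw(t,y)\,dy,\qquad
\Psi_w(\nu)=-\nu\big(bw+\tfrac12aw_z+\tfrac12aw^2\big).
\end{equation}
The function $\Psi_w$ is continuous on $\M$. As $u$ vanishes for $t=0$ and for
large $t$, It\^o's formula for $u(t,\xi^\eps_t)$ gives
\[
\log Z^w=\frac1\eps\Psi_w(\nu^\eps)-\int_0^\infty u_t(t,\xi^\eps_t)\,dt .
\]
With $c_w=\int_0^\infty\sup_z|u_t(t,z)|\,dt<\infty$, we obtain
\begin{equation}\label{zw}
\big|\log Z^w-\Psi_w(\nu^\eps)/\eps\big|\le c_w ,
\end{equation}
and therefore the inequality on which both bounds rest:
\begin{equation}\label{key}
\EE\big[Y^\eta e^{\Psi_w(\nu^\eps)/\eps}\big]\le e^{c_w}.
\end{equation}

\section{Exponential tightness in $\C\times\M$}

\begin{theorem}\label{tight}
The laws of $(X^\eps,\nu^\eps)$ are exponentially tight.
\end{theorem}

\begin{proof}
It suffices to treat the two components separately.

\emph{The slow component.} Let $y(x)=\operatorname{arsinh}x$. Then
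$y'=(1+x^2)^{-1/2}$ and $|y''|\le(1+x^2)^{-1}$, while
$|A|+|B|\le\mathrm{const}\sqrt{1+x^2}$. By It\^o's formula there is $c>0$,
independent of $\eps$, such that $y(X^\eps)$ is the sum of a $c$-Lipschitz
process and a continuous martingale $M$ with
$d\langle M\rangle_t\le c\eps\,dt$. Let $K'_R$ consist of the paths with
$X_0=x_0$ and
\[
|y(X_t)-y(X_{j/k})|\le\frac ck+\frac R{k^{1/4}},
\qquad \frac jk\le t\le\frac{j+1}k,
\]
for all integers $k\ge1$ and $0\le j<k^2$. This set is compact by the
Arzel\`a--Ascoli theorem. Apply the second inequality in \eqref{max} on each
interval. For $R^2\ge2c$ we get
\[
\PP(X^\eps\notin K'_R)\le\sum_{k\ge1}2k^2e^{-R^2\sqrt k/(2c\eps)}
\le e^{-R^2/(2c\eps)}\sum_{k\ge1}2k^2e^{1-\sqrt k}.
\]

\emph{The occupation measure.} Let $q(z)=\sqrt{1+z^2}$ and
$U=-bq'-\frac12a(q''+(q')^2)$. The function $U$ is continuous, and
$U(z)\to\infty$ as $|z|\to\infty$ by (A.2) and (A.3). Put
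\[
K''_R=\Big\{\nu\in\M:\ \int_0^k\!\!\int_\R U(z)\,\nu(dt,dz)\le R
\text{ for all integers }k\ge1\Big\}.
\]
The restrictions of these measures to any strip are tight. By Prohorov's
theorem, every sequence in $K''_R$ has a subsequence that converges weakly on
all strips. The limits have Lebesgue time marginal, so they are restrictions of
one element of $\M$. This element lies in $K''_R$ because $U$ is continuous and
bounded below. Thus $K''_R$ is compact. By It\^o's formula,
\[
\exp\Big(q(\xi^\eps_t)-q(z_0)+\frac1\eps\int_0^tU(\xi^\eps_s)\,ds\Big)
\]
is the stochastic exponential of
$\eps^{-1/2}\int(\sigma q')(\xi^\eps_s)\,dV_s$. Since $q\ge0$, the first
inequality in \eqref{max} gives $\PP(\nu^\eps\notin K''_R)\le e^{q(z_0)-R/\eps}$.
\end{proof}

\section{Upper bound}

\begin{theorem}\label{upper}
The function $L$ is lower semicontinuous, and {\bf(2)} holds.
\end{theorem}

\begin{proof}
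For a step function $\lambda$, that is, a finite linear combination of
indicators $\mathbf 1_{[0,t)}$, put
\begin{equation}\label{phi}
\Phi_\lambda(X,\nu)=\int_0^\infty\lambda(t)\,dX_t
-\int_0^\infty\Big(\lambda(t)A_\nu(t,X_t)+\tfrac12\lambda^2(t)B_\nu^2(t,X_t)\Big)dt .
\end{equation}
The first integral is a finite sum of increments of $X$, and $\Phi_\lambda$ is
continuous by Lemma~\ref{cont}. By Lemma~\ref{legendre},
\[
L=\sup_{\lambda,w}(\Phi_\lambda+\Psi_w)\quad\text{on the closed set }\{X_0=x_0\}.
\]
Outside this set $L=\infty$. Hence $L$ is lower semicontinuous.

By \eqref{sde}, $e^{\Phi_\lambda(X^\eps,\nu^\eps)/\eps}=Y^\eta$ with
$\eta_t=\lambda(t)B(X^\eps_t,\xi^\eps_t)$. So \eqref{key} and
Theorem~\ref{tight} show that Lemma~\ref{cover} applies to the functions
$\Phi_\lambda+\Psi_w$. Use it with the set $H\cap\{X_0=x_0\}$ and any
$c<\inf_HL$.
\end{proof}

\section{Lower bound}

\begin{theorem}\label{lower}
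If $G$ is open and $(X,\nu)\in G$, then
\[
\varliminf_{\eps\to0}\eps\log\PP\big((X^\eps,\nu^\eps)\in G\big)\ge-L(X,\nu).
\]
\end{theorem}

We first describe the change of measure. For $w\in\TT$ and $u$ as in
\eqref{psi}, define $\nu^w\in\M$ by
\begin{equation}\label{nuw}
\nu^w(dt,dz)=\frac{e^{2u(t,z)}p(z)}{\int_\R e^{2u(t,y)}p(y)\,dy}\,dt\,dz .
\end{equation}
Given also $h\in C_c(\R_+\times\R)$, put
\begin{equation}\label{Q}
d\QQ^\eps=Y^\eta Z^w\,d\PP,\qquad \eta_t=h(t,\xi^\eps_t).
\end{equation}
The density is $\mathcal E(M)_\infty$ for a martingale $M$ with
$\langle M\rangle_\infty\le C/\eps$, where $C$ depends on $h$ and $w$ but not
on $\eps$. Hence $\QQ^\eps$ is a probability measure. By Girsanov's theorem,
$\widetilde W_t=W_t-\eps^{-1/2}\int_0^t\eta_s\,ds$ is a Wiener process under
$\QQ^\eps$.

\begin{lemma}\label{lln}
For every open set $O\subset\M$ containing $\nu^w$, we have
$\QQ^\eps(\nu^\eps\in O)\to1$.
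\end{lemma}

\begin{proof}
Since $\mathcal E(M)^2=\mathcal E(2M)e^{\langle M\rangle}$, the
Cauchy--Schwarz inequality gives
$\QQ^\eps(\cdot)\le e^{C/2\eps}\PP(\cdot)^{1/2}$. So the laws of $\nu^\eps$
under $\QQ^\eps$ are exponentially tight. For $v\in\TT$, \eqref{zw} and
\eqref{key} give
\[
\EE_{\QQ^\eps}e^{(\Psi_v-\Psi_w)(\nu^\eps)/\eps}
\le e^{c_w}\EE\big[Y^\eta e^{\Psi_v(\nu^\eps)/\eps}\big]\le e^{c_w+c_v}.
\]
By Lemma~\ref{legendre}, $\sup_v(\Psi_v-\Psi_w)=I-\Psi_w$ is positive except at
$\nu^w$. Apply Lemma~\ref{cover} with $H=\M\setminus O$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume $L(X,\nu)<\infty$. Write $S=S(X,\nu)$. Choose $T,\delta>0$ and an
open set $O\ni\nu$ such that $\{X':r_T(X',X)<\delta\}\times O\subset G$. Fix
any $\gamma\in(0,1)$ with
\begin{equation}\label{gamma}
2\gamma\exp\big(\ell T+\ell\sqrt{T(S+1)}\big)<\delta .
\end{equation}

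\emph{Step 1: choice of $h$ and $w$.} Put
\[
h^*(t,z)=\frac{\dot X_t-A_\nu(t,X_t)}{B^2_\nu(t,X_t)}\,B(X_t,z),
\]
with $h^*=0$ where the denominator vanishes. Since $S<\infty$, the numerator
vanishes for almost all such $t$. Consider the defect
\[
D_t(h,\mu)=x_0+\int_0^t\!\!\int_\R\big[A(X_s,z)+B(X_s,z)h(s,z)\big]\,\mu(ds,dz)-X_t .
\]
By the definition of $h^*$,
\[
\nu\big((h^*)^2\big)=S,\qquad D_t(h^*,\nu)\equiv0 .
\]
In particular,
$\sup_{t\le T}|D_t(h,\nu)|\le\mathrm{const}\,\|h-h^*\|_{L^2(\nu)}$. Continuous
functions of compact support are dense in $L^2(\nu)$, so we can choose
$h\in C_c(\R_+\times\R)$ for which $\nu$ belongs to
\[
O_1=\Big\{\mu\in O:\ \sup_{t\le T}|D_t(h,\mu)|<\gamma,\ \ \mu(h^2)<S+\gamma\Big\}.
\]
This set is open by Lemma~\ref{cont}. By Lemma~\ref{approx} there is $w\in\TT$
with $\nu^w\in O_1$ and $I(\nu^w)<I(\nu)+\gamma$. As $\Psi_w\le I$, the measure
$\nu^w$ belongs to the open set
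\[
O_2=O_1\cap\{\Psi_w<I(\nu)+\gamma\}.
\]
Define $\QQ^\eps$ by \eqref{Q} with these $h$ and $w$.

\emph{Step 2: a likely event.} Let
$\tau=T\wedge\inf\{t:|X^\eps_t-X_t|\ge\delta\}$ and
\[
N_t=\sqrt\eps\int_0^{t\wedge\tau}B(X^\eps_s,\xi^\eps_s)\,d\widetilde W_s,\qquad
N'=\sqrt\eps\int_0^\infty\eta_s\,d\widetilde W_s .
\]
Both integrands are bounded uniformly in $\eps$ and vanish after a fixed time.
By Doob's inequality and Lemma~\ref{lln}, the event
\[
\Gamma=\Big\{\nu^\eps\in O_2,\ \ \sup_t|N_t|<\gamma,\ \ N'<\gamma\Big\}
\]
satisfies $\QQ^\eps(\Gamma)\to1$.

We have $dX^\eps=(A+B\eta)\,dt+\sqrt\eps B\,d\widetilde W$. Replacing
$X^\eps_s$ by $X_s$ in the drift, we find for $t\le\tau$
\[
|X^\eps_t-X_t|\le\ell\int_0^t(1+|\eta_s|)\,|X^\eps_s-X_s|\,ds+|D_t(h,\nu^\eps)|+|N_t| .
\]
On $\Gamma$ the last two terms add up to less than $2\gamma$, and
\[
\int_0^T|\eta_s|\,ds\le\sqrt{T\nu^\eps(h^2)}\le\sqrt{T(S+1)} .
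\]
Gronwall's inequality and \eqref{gamma} give
$\sup_{t\le\tau}|X^\eps_t-X_t|<\delta$, which forces $\tau=T$. Thus
$(X^\eps,\nu^\eps)\in G$ on $\Gamma$.

\emph{Step 3: its cost.} On $\Gamma$, the definition of $O_2$ and \eqref{zw}
give
\begin{align*}
\eps\log Y^\eta&=N'+\tfrac12\nu^\eps(h^2)\le\tfrac12S+2\gamma,\\
\eps\log Z^w&\le I(\nu)+\gamma+\eps c_w .
\end{align*}
Therefore
\[
\PP\big((X^\eps,\nu^\eps)\in G\big)
\ge\EE_{\QQ^\eps}\big[\mathbf 1_\Gamma\,(Y^\eta Z^w)^{-1}\big]
\ge\QQ^\eps(\Gamma)\,e^{-c_w-(L(X,\nu)+3\gamma)/\eps}.
\]
Let $\eps\to0$ and then $\gamma\to0$.
\end{proof}

\begin{remark}
The dependence of $h^*$ on $z$ matters. The control $(\dot X-A_\nu)/B_\nu$,
which appears in formula (6.2) of the arXiv version of \cite{L}, produces the
averaged drift $A_\nu+(\dot X-A_\nu)B_\nu^{-1}\int B\,d\nu_t$. When $B$ depends
on $z$, this is in general different from $\dot X$.
\end{remark}

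\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{lower} and \ref{upper} give {\bf(1)} and {\bf(2)}. Given $c$,
Theorem~\ref{tight} provides a compact $K$ with
$\varlimsup_{\eps\to0}\eps\log\PP((X^\eps,\nu^\eps)\notin K)<-c$.
Theorem~\ref{lower} with $G=K^c$ shows that $L>c$ outside $K$. So the closed
set $\{L\le c\}$ lies in $K$, which proves {\bf(0)}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply {\bf(0)}--{\bf(2)} to the two projections. For each $\nu$, the solution
of $\dot X_t=A_\nu(t,X_t)$, $X_0=x_0$, has $S(X,\nu)=0$. Hence
$\inf_XL(X,\nu)=\frac18F(\nu)$.
\end{proof}

\section{Appendix}

\noindent{\bf 1. The rate function as a Fenchel--Legendre transform.}
Recall the functions $\Psi_w$ and $\Phi_\lambda$ from \eqref{psi} and
\eqref{phi}, and the measure $\nu^w$ from \eqref{nuw}.

\begin{alemma}\label{legendre}
Let $\nu\in\M$, and let $X\in\C$ with $X_0=x_0$. Then
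\begin{itemize}
\item[(a)] $\sup_\lambda\Phi_\lambda(X,\nu)=\frac12S(X,\nu)$;
\item[(b)] $\sup_{w\in\TT}\Psi_w(\nu)=I(\nu)$;
\item[(c)] for $w\in\TT$, we have $I(\nu)=\Psi_w(\nu)$ if and only if $\nu=\nu^w$.
\end{itemize}
\end{alemma}

\begin{proof}
We use the following fact twice. Let $\Lambda$ be a linear functional on a
space of functions that is dense in $L^2(m)$. Then
\[
s=\sup_\phi\big[\Lambda(\phi)-\tfrac12m(\phi^2)\big]
\]
is finite if and only if $\Lambda(\phi)=m(g\phi)$ for some $g\in L^2(m)$, and
in that case $s=\frac12m(g^2)$. Indeed, if $s<\infty$, optimizing over
multiples of $\phi$ gives $\Lambda(\phi)^2\le2s\,m(\phi^2)$, and the Riesz
theorem provides $g$. Given $g$, the expression in brackets equals
$\frac12m(g^2)-\frac12m((g-\phi)^2)$.

(a) Take $m(dt)=B^2_\nu(t,X_t)\,dt$ and
$\Lambda(\lambda)=\int\lambda\,dX-\int\lambda A_\nu\,dt$ on step functions.
Testing with $\lambda=\mathbf 1_{[0,t)}$, we see that $g$ represents $\Lambda$
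if and only if
\[
X_t=x_0+\int_0^t\big(A_\nu(s,X_s)+g(s)B^2_\nu(s,X_s)\big)\,ds,\qquad t\ge0 .
\]
Such a $g\in L^2(m)$ exists exactly when $S(X,\nu)<\infty$, and then
$m(g^2)=S(X,\nu)$.

(b) Take $m=a\nu$ and $\Lambda(w)=-\nu(bw+\frac12aw_z)$ on $\TT$. Suppose first
that $\nu$ has a density $n$ that is locally absolutely continuous in $z$. Put
$f=n/p$ and $g_\nu=f_z/(2f)$, with $g_\nu=0$ where $f=0$. Then
$I(\nu)=\frac12m(g_\nu^2)$. Since $f\ge0$, we have $f_z=0$ a.e.\ on $\{f=0\}$,
so \eqref{inv} gives
\begin{equation}\label{flux}
\tfrac12(an)_z-bn=\tfrac12apf_z=ag_\nu n\quad\text{a.e.}
\end{equation}
If $I(\nu)<\infty$, integration by parts now yields $\Lambda(w)=m(g_\nu w)$.
Hence $\sup_w\Psi_w(\nu)=I(\nu)$ in this case.

It remains to show that $I(\nu)<\infty$ whenever the supremum is finite. In
that case $\Lambda(w)=m(gw)$ for some $g\in L^2(m)$. Take
$w=\alpha(t)\beta(z)$, where $\alpha\in C_c^\infty(0,\infty)$ is arbitrary and
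$\beta$ runs through a countable set that is $C^1$-dense in $C_c^\infty(-k,k)$
for each $k$. We find that for a.e.\ $t$
\[
\tfrac12(a\nu_t)'=\big(b+ag(t,\cdot)\big)\nu_t
\]
in the sense of distributions on $\R$. The right side is a locally finite
signed measure, so $a\nu_t$ has a density of locally bounded variation. The
right side is then a locally integrable function, so this density is locally
absolutely continuous. Thus $\nu$ has a density $n$ of the required kind, and
\eqref{flux} shows that $g_\nu=g$ $\nu$-a.e. Hence
$I(\nu)=\frac12m(g^2)<\infty$.

(c) We may assume $I(\nu)<\infty$, because $\Psi_w$ is finite and
$g_{\nu^w}=w$ gives $I(\nu^w)<\infty$. By the proof of (b),
\[
I(\nu)-\Psi_w(\nu)=\tfrac12\nu\big(a(g_\nu-w)^2\big).
\]
This vanishes if and only if $f_z=2wf$ a.e., that is, $fe^{-2u}$ does not
depend on $z$ for a.e.\ $t$. Since $\int fp\,dz=1$, this means $\nu=\nu^w$.
\end{proof}

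\noindent{\bf 2. Approximation by the measures $\nu^w$.}

\begin{alemma}\label{approx}
If $I(\nu)<\infty$, there are $w_k\in\TT$ such that $\nu^{w_k}\to\nu$ and
$\varlimsup_kI(\nu^{w_k})\le I(\nu)$.
\end{alemma}

\begin{proof}
Keep the notation $f=n/p$, and let $\psi=\sqrt f$. The $z$-derivative of
$\sqrt{f+\delta}$ is $g_\nu f/\sqrt{f+\delta}$, which is dominated by the
locally square integrable function $|g_\nu|\psi$. Letting $\delta\to0$ shows
that $\psi$ has the weak derivative $\psi_z=g_\nu\psi$. Therefore
\[
I(\nu)=\frac12\int_0^\infty\!\!\int_\R a\psi_z^2\,p\,dz\,dt .
\]
Let $\|\cdot\|$ be the norm of $L^2((0,k)\times\R,\,p\,dz\,dt)$. Then
$\|\psi\|=\sqrt k$ and $\|\psi_z\|<\infty$. Multiply $\psi$ by smooth cutoffs
$\alpha(t)\beta(z/R)$ and mollify. Since $p$ is bounded above and away from
zero on compact sets, this gives $\phi\in C_c^\infty((0,k)\times\R)$ with
\[
\|\phi-\psi\|+\|\phi_z-\psi_z\|\le k^{-2}.
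\]

We turn $\phi^2$ into a positive probability density relative to $p$ without
increasing the cost. Put
\begin{equation}\label{formula}
f_k=\frac{\phi^2+\vartheta}{c+\vartheta},\qquad\text{where}\quad
c(t)=\int_\R\phi^2p\,dz,\quad
\vartheta(t)=\sqrt{(1-c(t))^2+k^{-4}} .
\end{equation}
Then $\int f_kp\,dz=1$ for all $t$, and $\partial_zf_k=2w_kf_k$ with
\[
w_k=\frac{\phi\phi_z}{\phi^2+\vartheta}\in\TT .
\]
So $f_kp$ is the density of $\nu^{w_k}$. Because $c+\vartheta\ge1$, we have
$w_k^2f_k\le\phi_z^2$. Consequently
\[
I(\nu^{w_k})\le\tfrac12\|\sqrt a\,\phi_z\|^2
\le\tfrac12\big(\sqrt{2I(\nu)}+k^{-2}\sup\sqrt a\,\big)^2 .
\]

Finally, let $e(t)=\int|\phi^2-f|\,p\,dz$. Then $|1-c|\le e$ and
$\vartheta\le e+k^{-2}$. Comparing $f_k$ with $\phi^2+\vartheta$, then with
$\phi^2$, then with $f$, we get
\[
\int_\R|f_k-f|\,p\,dz\le(c+\vartheta-1)+\vartheta+e\le4e+2k^{-2}.
\]
Moreover,
$\int_0^ke\,dt\le\|\phi-\psi\|\,\|\phi+\psi\|\le k^{-2}(2\sqrt k+1)$. Hence
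$\int_0^k\int_\R|f_k-f|\,p\,dz\,dt\to0$, and $\nu^{w_k}\to\nu$ in total
variation on every strip.
\end{proof}

\end{document}
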